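\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{A counter-Nagaoka theorem for the pyrochlore and checkerboard lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all ground states of the infinite-$U$ Hubbard model with one or two holes on periodic pyrochlore and checkerboard lattices, for the frustrating sign of the hopping. With one hole on $N$ sites, every ground state has total spin $1/2$ and the degeneracy is exactly $N+2$. With two holes, the ground state is a unique resonating valence bond singlet. The motion of the holes therefore forces the smallest possible total spin, which had been observed numerically for up to $32$ sites. We also prove that the two holes do not bind, and that the spin and the charge of a single hole separate. The main tool is a necessary and sufficient counting condition for the uniqueness of ground states of Brandt--Giesekus type.
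\end{abstract}

\maketitle

\section{Introduction}

The theorem of Nagaoka \cite{Nagaoka} and Thouless \cite{Thouless} is one of the oldest exact results on the Hubbard model. At infinite repulsion and with one electron per site, all spin configurations have the same energy. If one electron is removed and the hopping has the appropriate sign, the motion of the hole selects the largest possible total spin. The proof is an application of the Perron--Frobenius theorem \cite{Tasaki89}, and it gives no information for the opposite sign on a lattice that contains triangles. Haerter and Shastry \cite{HS} found numerically that the hole then favours antiferromagnetism, see also \cite{Sposetti}. This is now known as the \emph{counter-Nagaoka effect}.

Exact results on this effect are of two kinds. The first concerns chains and trees of corner-sharing simplices, where the absence of long loops gives rise to conserved local spins. Kim \cite{Kim} proved that one hole on a tree of triangles has a unique valence bond ground state. Trees of tetrahedra, and the sawtooth chain in a magnetic field, were analyzed in \cite{ZG,PZBZ}. The second kind goes back to Brandt and Giesekus \cite{BG}, who wrote certain Hubbard Hamiltonians as sums of squares and exhibited a projected Slater determinant that is annihilated by every term. Mielke \cite{Mielke} extended this to line graphs, which include the pyrochlore and checkerboard lattices. Tasaki identified these wave functions as resonating valence bond (RVB) states \cite{Tasaki93}, and proved uniqueness for a class of such models with two electrons per cell \cite{Tasaki94}. On a periodic lattice of corner-sharing tetrahedra, however, two electrons per cell leave no hole at all.

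Interest in these lattices was renewed by Glittum, \v{S}trkalj, Prabhakaran, Goddard, Batista and Castelnovo \cite{Glittum}, who proposed them as a realization of Anderson's RVB picture of a doped Mott insulator \cite{Anderson}. On clusters of $16$ and $32$ sites they found a unique ground state with two holes, and $18$, respectively $34$, ground states with one hole. These findings were related to Mielke's construction in \cite{ZG}. That construction produces ground states, but it does not exclude others. To our knowledge it has remained open whether the hole actually forces a small total spin on large lattices, as a counterpart of Nagaoka's theorem would require.

In this paper we show that it does. On periodic pyrochlore and checkerboard lattices with $N$ sites, we prove that the two-hole ground state is unique and is a singlet, and that the one-hole ground space consists of exactly $N/2+1$ doublets (Theorem~\ref{thm:main}). With three or more holes the sum-of-squares bound on the energy is never attained, but it is approached at low hole density. We further show that the positions of the two holes are negatively correlated. Consequently, the one-hole ground space is spanned by states in which the spin sits on one site while the hole spreads over a macroscopic part of the lattice. We do not prove decay of spin correlations on these two lattices, and we do not treat the triangular lattice of \cite{HS}.

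The proof does not use the signs of the wave function. We regard the space of states without double occupancy as a module over an exterior algebra, and study it through the associated complex of modules over a polynomial ring \cite{BGG,AAH}. The acyclicity lemma of Peskine and Szpiro \cite{PS} then reduces the classification of ground states to a count of sites and orbitals. The resulting condition is of the type found in Rado's theorem on transversals \cite{Rado}. For line graphs it follows from the edge count familiar from the packing of spanning trees \cite{NW}.

Section~\ref{sec:model} introduces the lattices, the Hamiltonian and the RVB state. The general classification theorem is proved in Section~\ref{sec:algebra}. In Section~\ref{sec:spectrum} we apply it to the Hubbard model and study correlations in the ground states.

\section{The model}\label{sec:model}

\subsection{Lattices of corner-sharing tetrahedra}

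Let $G$ be a finite, simple, connected, bipartite graph with vertex set $V=V_+\cup V_-$ and edge set $\Lambda$. We assume throughout that all vertices have the same degree $\Delta\geq4$, and that $G$ is $\Delta$-edge-connected: every non-empty proper subset of $V$ is joined to its complement by at least $\Delta$ edges. The latter property holds for every connected vertex-transitive graph of degree $\Delta$ \cite[Section~3.3]{GR}.

The electrons live on the line graph of $G$. Its \emph{sites} are the edges $x\in\Lambda$, and two sites are neighbours if they share a vertex. We write $N=|\Lambda|=\Delta|V|/2$. The $\Delta$ sites $x\ni v$ form the \emph{cell} $v$, and each site lies in two cells. Except in Section~\ref{sec:higher}, we are interested in $\Delta=4$, where the cells are tetrahedra. There are two main examples.
\begin{itemize}
\item The \emph{checkerboard lattice}: $G$ is the square lattice $(\Z/L\Z)^2$, with $L\geq4$ even.
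\item The \emph{pyrochlore lattice}: $G$ is the diamond lattice with vertices $(a,\pm)$, where $a\in(\Z/L\Z)^3$ and $L\geq2$. The vertex $(a,+)$ is joined to $(a+e_i,-)$ for $i=0,1,2,3$. Here $e_0=0$ and $e_1,e_2,e_3$ are the unit vectors.
\end{itemize}
In both cases $G$ is vertex-transitive and edge-transitive. The same is true of $G=K_{4,4}$, whose line graph is the cubic pyrochlore cluster with $16$ sites.

\subsection{The Hubbard model at infinite repulsion}

The one-particle space is $\fh=\bigoplus_{x\in\Lambda}\fh_x$, where $\fh_x=\C^2$ has the orthonormal basis $e_{x\up},e_{x\dn}$. The Hilbert space $\cH$ is the subspace of the Fock space $\bigwedge\fh$ spanned by the configurations without doubly occupied sites. Its orthogonal complement is the ideal generated by the spaces $\bigwedge^2\fh_x$. We may therefore identify $\cH$ with the quotient algebra, which is a graded tensor product:
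\begin{equation}\label{eq:tensor}
\cH=\bigoplus_{n=0}^N\cH_n=\bigotimes_{x\in\Lambda}(\C\oplus\fh_x).
\end{equation}
The degree $n$ is the number of electrons, the vacuum is the unit $1$, and we set $\cH_n=0$ for $n<0$.

For $f\in\fh$, the projected creation operator $a^*(f)$ is left multiplication by $f$. We write $a^*_{x\sigma}=a^*(e_{x\sigma})$. These operators and their adjoints anticommute at different sites, while
\begin{equation}\label{eq:hole}
a_{x\sigma}a^*_{x\sigma}=h_x\qquad(\sigma=\up,\dn),
\end{equation}
where $h_x$ is the projection onto the states in which $x$ is empty. The Hamiltonian is
\begin{equation*}
H=-t\sum_{v\in V}\ \sum_{\substack{x,y\ni v\\ x\neq y}}\ \sum_{\sigma}a^*_{x\sigma}a_{y\sigma},\qquad t>0.
\end{equation*}
It commutes with the number of electrons and with global spin rotations. Nagaoka's theorem concerns the opposite sign, $t<0$. We denote by $E_\nu$ the ground state energy with $\nu$ holes, namely on $\cH_{N-\nu}$.

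For each cell, let $w_{v\sigma}=\sum_{x\ni v}e_{x\sigma}$, and let $W\subset\fh$ be the span of these orbitals. We define
\begin{equation}\label{eq:Z}
\cZ_n=\{\psi\in\cH_n:\ w\psi=0\text{ for all }w\in W\}.
\end{equation}
The following observation is that of \cite{BG,Mielke}.

\begin{prop}\label{prop:squares}
The Hamiltonian satisfies
\begin{equation}\label{eq:squares}
H+4t\sum_{x\in\Lambda}h_x=t\sum_{v,\sigma}a(w_{v\sigma})\,a^*(w_{v\sigma}).
\end{equation}
Hence $E_\nu\geq-4t\nu$. Equality holds if and only if $\cZ_{N-\nu}\neq0$, and $\cZ_{N-\nu}$ is then the ground space.
\end{prop}

\begin{proof}
On the right hand side of \eqref{eq:squares}, the terms that involve two different sites add up to $H$ by anticommutation. By \eqref{eq:hole}, each site $x$ contributes $th_x$ for each of its two cells and each of the two spin values. The expectation of the right hand side in $\psi$ is $t\sum_{v,\sigma}\|w_{v\sigma}\psi\|^2$, which gives the remaining claims.
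\end{proof}

\subsection{The resonating valence bond state}

We have $W=W_0\otimes\C^2$, where $W_0\subset\C^\Lambda$ is spanned by the indicator functions of the cells. Changing the signs of the coefficients on $V_-$, we see that $W_0$ consists of the gradients
\begin{equation}\label{eq:gradient}
(\nabla\varphi)(\{u,v\})=\varphi(u)-\varphi(v),\qquad u\in V_+,\ v\in V_-,\ \varphi\in\C^V.
\end{equation}
Since $G$ is connected, $\dim W=2|V|-2$, and omitting any one cell $v_0$ leaves a basis. The product of these basis vectors is
\begin{equation}\label{eq:RVB}
\Omega=\prod_{v\neq v_0}w_{v\up}w_{v\dn}
=\prod_{v\neq v_0}\ \sum_{\substack{\{x,y\}:\ x,y\ni v\\ x\neq y}}\big(e_{x\up}e_{y\dn}-e_{x\dn}e_{y\up}\big).
\end{equation}
This is the sum, with equal amplitudes, over all ways of placing disjoint singlet bonds with one bond in each cell other than $v_0$. It is invariant under spin rotations and is annihilated by $W$, and it has two holes if $\Delta=4$. Every multiple $\Omega\phi$, $\phi\in\cH$, is annihilated by $W$ as well. Our task is to decide when there are no other such states.

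\section{States annihilated by a space of orbitals}\label{sec:algebra}

In this section no graph is involved. The set $\Lambda$ is finite, the spaces $\fh_x$ have any finite dimension at least two, and $W\subset\fh$ is an arbitrary subspace of dimension $m\geq1$. We define $\cH$ and $\cZ_n$ by \eqref{eq:tensor} and \eqref{eq:Z}.

The space $\cH$ is a graded left module over the exterior algebra $\mathcal E=\bigwedge W$. We fix a basis $w_1,\dots,w_m$ of $W$ and write $w_S$ for the ordered product over $S\subset\{1,\dots,m\}$. We set
\begin{equation*}
\omega=w_1\cdots w_m\in\mathcal E,\qquad\Omega=\omega\cdot1\in\cH_m .
\end{equation*}
For $A\subset\Lambda$, let $W_A=W\cap\bigoplus_{x\in A}\fh_x$ be the space of orbitals supported in $A$. The \emph{surplus} of $W$ is the integer
\begin{equation}\label{eq:surplus}
s=\min\big\{|A|-\dim W_A:\ A\subset\Lambda,\ W_A\neq0\big\}.
\end{equation}

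\subsection{A single orbital}

Multiplication by one orbital squares to zero, so it turns $\cH$ into a cochain complex. We shall need this complex with extended scalars.

\begin{prop}\label{prop:single}
Let $K\supset\C$ be a field, let $u=\sum_xu_x\in\fh\otimes K$, and let $A=\{x:u_x\neq0\}$. The complex $\cH\otimes K$ with differential $\psi\mapsto u\psi$ has no cohomology in degrees less than $|A|$.
\end{prop}

\begin{proof}
By \eqref{eq:tensor}, it is the tensor product over $x\in\Lambda$ of the complexes $K\to\fh_x\otimes K$, $1\mapsto u_x$, placed in degrees $0$ and $1$. For $x\in A$ this map is injective, so that the factor has cohomology in degree $1$ only. The claim follows from the K\"unneth formula.
\end{proof}

\subsection{Two algebraic tools}

Both statements below are standard, and we include their short proofs. The first one splits off the part of a module on which $\mathcal E$ acts freely.

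\begin{prop}\label{prop:split}
Every finite-dimensional graded $\mathcal E$-module $X$ is a direct sum $F\oplus M$ of graded submodules, where $F$ is free on homogeneous generators and $\omega M=0$.
\end{prop}

\begin{proof}
If $\omega X\neq0$, pick a homogeneous $\xi$ with $\omega\xi\neq0$. Pick also a linear functional $\ell$ with $\ell(\omega\xi)=1$ that vanishes in all other degrees. Then
\begin{equation*}
X'=\{\psi\in X:\ \ell(e\psi)=0\text{ for all }e\in\mathcal E\}
\end{equation*}
is a graded submodule of codimension at most $\dim\mathcal E=2^m$.

Let $e=\sum_Sc_Sw_S\neq0$, and let $S$ have the least cardinality among the sets with $c_S\neq0$. Then $w_{S^c}e=\pm c_S\omega$, so that $\ell(w_{S^c}e\xi)\neq0$. It follows that $\mathcal E\xi$ is free, of dimension $2^m$, and that it meets $X'$ trivially. Hence $X=\mathcal E\xi\oplus X'$, and we conclude by induction on the dimension.
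\end{proof}

The second one is a form of the acyclicity lemma \cite{PS}. We refer to \cite{Matsumura} for the basic properties of localization and of regular local rings.

\begin{prop}\label{prop:acyclic}
Let $R$ be a regular local ring of dimension $c$ with residue field $K$, and let $C$ be a bounded cochain complex of finitely generated free $R$-modules. Assume that $H^i(C)=0$ for $i<q$, and that $H^q(C)$ is non-zero and of finite length. Then $H^{q-c}(C\otimes_RK)\neq0$.
\end{prop}

\begin{proof}
If $c=0$, then $R=K$ and there is nothing to prove. Otherwise, let $\mathfrak m$ be the maximal ideal and let $r\in\mathfrak m\setminus\mathfrak m^2$. Then $r$ is not a zero divisor and $R/rR$ is regular of dimension $c-1$. The long exact sequence associated with $0\to C\xrightarrow{r}C\to C/rC\to0$ yields $H^i(C/rC)=0$ for $i<q-1$, and
\begin{equation*}
H^{q-1}(C/rC)\cong\ker\big(r:H^q(C)\to H^q(C)\big).
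\end{equation*}
This kernel has finite length, and it is non-zero because $r$ acts nilpotently on $H^q(C)$. The claim follows by induction on $c$.
\end{proof}

\subsection{Completeness of the projected determinants}

We can now show that the surplus controls the range of electron numbers in which the multiples of $\Omega$ exhaust $\cZ_n$.

\begin{thm}\label{thm:complete}
Let $W$ have dimension $m$ and surplus $s$.
\begin{enumerate}
\item[(i)] If $n<m+s$, then $\cZ_n=\omega\cH_{n-m}$.
\item[(ii)] If $j\leq s$, then the kernel of $\omega$ on $\cH_j$ is $W\cH_{j-1}$. In particular, $\Omega\neq0$ if $s\geq0$.
\item[(iii)] The vector $\Omega$ is non-zero and spans $\cZ_m$ if and only if $s\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
Write $\cH=F\oplus M$ as in Proposition~\ref{prop:split}. The main step is the following claim.
\begin{itemize}
\item[$(*)$] Let $j\leq s$ be an integer such that $M_i=0$ for all $i<j$. If $0\neq\psi\in M_n$ is annihilated by $W$, then $n\geq m+j$.
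\end{itemize}
To prove it, let $R=\C[z_1,\dots,z_m]$ and consider the complex of free $R$-modules
\begin{equation*}
C^i=M_i\otimes R,\qquad d=\sum_{k=1}^mw_k\otimes z_k .
\end{equation*}
We have $d^2=0$ because the $w_k$ anticommute. The element $\psi\otimes1$ is a cocycle. It is not a coboundary, since all coboundaries vanish at $z=0$. Hence there is a least $q$ with $H^q(C)\neq0$, and $q\leq n$.

Let $\fp$ be a prime ideal that is minimal in the support of the finitely generated module $H^q(C)$. Then $H^q(C)_\fp$ is non-zero and of finite length over $R_\fp$. This ring is regular, and its dimension $c$ is the height of $\fp$. Let $K$ be its residue field, let $\bar z_k\in K$ be the image of $z_k$, and set
\begin{equation*}
u=\sum_kw_k\otimes\bar z_k\in\fh\otimes K .
\end{equation*}
Localization is exact, so Proposition~\ref{prop:acyclic} applies to $C_\fp$ and gives
\begin{equation}\label{eq:fibre}
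H^{q-c}(M\otimes K,u)\neq0 .
\end{equation}

Suppose first that $u=0$. Then $\fp=(z_1,\dots,z_m)$ and $c=m$. By \eqref{eq:fibre}, $M_{q-m}\neq0$, and therefore $q\geq m+j$.

Suppose now that $u\neq0$, and let $A=\{x:u_x\neq0\}$. The complex $M\otimes K$ is a direct summand of $\cH\otimes K$. Proposition~\ref{prop:single} and \eqref{eq:fibre} thus imply that
\begin{equation*}
q-c\geq|A| .
\end{equation*}
The coordinates of $\sum_kz_kw_k$ at the sites outside $A$ are linear forms in $z$, and they belong to $\fp$ by the definition of $A$. Their common kernel corresponds to $W_A$, so they span a space of dimension $m-\dim W_A$. They generate a prime ideal of that height, whence $c\geq m-\dim W_A$. Moreover $W_A\neq0$, for otherwise all $z_k$ would lie in $\fp$ and $u$ would vanish. By \eqref{eq:surplus},
\begin{equation*}
q\geq|A|+m-\dim W_A\geq m+s\geq m+j .
\end{equation*}
This proves $(*)$.

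Next, we show that $M_i=0$ for all $i\leq s$. If not, let $j\leq s$ be the lowest degree of $M$, and let $0\neq\xi\in M_j$. Choose a maximal set $S$ such that $w_S\xi\neq0$. Then $w_S\xi$ is annihilated by $W$, and $|S|<m$ because $\omega M=0$. The degree of $w_S\xi$ is therefore less than $m+j$, in contradiction with $(*)$.

In the free module $F$, the elements annihilated by $W$ form $\omega F$, and the kernel of $\omega$ is $WF$. Since $\cH_j=F_j$ for $j\leq s$, we obtain (ii). By $(*)$ with $j=s$, the summand $M$ does not contribute to $\cZ_n$ when $n<m+s$. As $\omega\cH=\omega F$, this is (i).

It remains to prove (iii). If $s\geq1$, the claim follows from (i) and (ii). Otherwise, let $A$ attain the minimum in \eqref{eq:surplus}. If $s<0$, we extend a basis of $W_A$ to a basis of $W$. A product of more than $|A|$ orbitals supported in $A$ vanishes in $\cH$, so $\Omega=0$.

If $s=0$, let $W'$ be the image of $W$ under restriction to $\Lambda\setminus A$. It has dimension $m-|A|$, and for $B\subset\Lambda\setminus A$,
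\begin{equation*}
\dim W'_B=\dim W_{A\cup B}-\dim W_A\leq|B| .
\end{equation*}
By (ii), the product $\Omega'$ of a basis of $W'$ is non-zero, where $\Omega'=1$ if $W'=0$. Let $\chi$ be any state in which exactly the sites of $A$ are occupied. Then $\chi\Omega'\in\cZ_m$, because the part of $w\in W$ inside $A$ annihilates $\chi$ and the part outside annihilates $\Omega'$. Hence $\dim\cZ_m\geq2^{|A|}\geq2$.
\end{proof}

\section{Spectral analysis in the sectors with few holes}\label{sec:spectrum}

\subsection{One and two holes}

We return to the setting of Section~\ref{sec:model} and estimate the surplus.

\begin{prop}\label{prop:surplus}
The span $W$ of the cell orbitals has surplus $s\geq\Delta-2$.
\end{prop}

\begin{proof}
Let $A\subset\Lambda$, and let $k$ be the number of components of the graph obtained from $G$ by deleting the edges in $A$. A gradient \eqref{eq:gradient} is supported in $A$ if and only if $\varphi$ is constant on each component. Hence $\dim W_A=2(k-1)$, and $W_A\neq0$ means that $k\geq2$. In that case at least $\Delta$ edges leave each component. They all belong to $A$, and each is counted for at most two components, so $|A|\geq\Delta k/2$. Since $\Delta\geq4$,
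\begin{equation*}
|A|-\dim W_A\geq\Big(\frac\Delta2-2\Big)k+2\geq\Delta-2 .\qedhere
\end{equation*}
\end{proof}

Our main result follows.

\begin{thm}\label{thm:main}
Let $\Delta=4$, as for the pyrochlore and checkerboard lattices.
\begin{enumerate}
\item[(i)] With one hole, $E_1=-4t$ and the ground space is $\{a^*(f)\Omega:f\in\fh\}$. It has dimension $N+2$, and every ground state has total spin $1/2$.
\item[(ii)] With two holes, $E_2=-8t$. The ground state is unique, and it is the singlet $\Omega$ of \eqref{eq:RVB}.
\item[(iii)] With $\nu\geq3$ holes, $E_\nu>-4t\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
Here $m=2|V|-2=N-2$ and $s\geq2$, so that Theorem~\ref{thm:complete}(i) applies to every $n\leq N-1$. Since $\Omega$ has even degree, it commutes with all orbitals, and we obtain
\begin{equation*}
\cZ_{N-1}=\fh\,\Omega,\qquad\cZ_{N-2}=\C\,\Omega,\qquad\cZ_n=0\quad(n\leq N-3).
\end{equation*}
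By Theorem~\ref{thm:complete}(ii), $\Omega\neq0$ and the map $f\mapsto f\Omega$ has kernel $W$. This map commutes with spin rotations because $\Omega$ is a singlet. Therefore
\begin{equation*}
\cZ_{N-1}\cong\fh/W=(\C^\Lambda/W_0)\otimes\C^2
\end{equation*}
as representations of $SU(2)$. This is a sum of $N-(|V|-1)=N/2+1$ doublets. All claims now follow from Proposition~\ref{prop:squares}.
\end{proof}

For $N=16$ and $N=32$ we recover the degeneracies $18$ and $34$ found numerically in \cite{Glittum}.

\begin{rem}
(i) The ground spaces do not change if the cells in $V_+$ and $V_-$ have different amplitudes $t_+,t_->0$, as on the breathing pyrochlore lattice. Indeed, \eqref{eq:squares} then holds with these weights on the right and with $2(t_++t_-)$ in place of $4t$.

(ii) On a fixed lattice, the lowest eigenvalues in each sector of total spin depend continuously on the Hamiltonian. The spin $1/2$ of the one-hole ground states and the unique singlet with two holes therefore persist under small perturbations that conserve particle number and spin, such as an exchange coupling of either sign. We make no claim that the allowed strength is uniform in $N$.
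\end{rem}

\subsection{Three or more holes}

Although the lower bound is not attained for $\nu\geq3$, it is accurate at low hole density. Let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$ be the eigenvalues of the graph Laplacian of $G$.

\begin{prop}
Let $\Delta=4$ and $3\leq\nu\leq N$. Then
\begin{equation*}
0<E_\nu+4t\nu\leq2t\nu\,\lambda_{\lceil\nu/2\rceil-1}.
\end{equation*}
\end{prop}

\begin{proof}
The lower bound is Theorem~\ref{thm:main}(iii). The Gram matrix of the indicator functions of the cells is $4$ plus the adjacency matrix of $G$. It is unitarily equivalent to the Laplacian because $G$ is bipartite. Hence $W$ has an orthonormal basis $f_1,\dots,f_m$ of eigenvectors of $\sum_{v,\sigma}|w_{v\sigma}\rangle\langle w_{v\sigma}|$, with eigenvalues $\mu_i=\lambda_{\lceil i/2\rceil}$.

The vector $\phi=f_{\nu-1}\cdots f_m$ has $\nu$ holes, and it is non-zero because $\Omega\neq0$. It is annihilated by $f_i$ for $i\geq\nu-1$. By \eqref{eq:squares} and \eqref{eq:hole},
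\begin{equation*}
\langle\phi,(H+4t\nu)\phi\rangle=t\sum_{i\leq\nu-2}\mu_i\|f_i\phi\|^2
\leq t\mu_{\nu-2}\sum_{x,\sigma}\|e_{x\sigma}\phi\|^2=2t\nu\mu_{\nu-2}\|\phi\|^2 .
\end{equation*}
The inequality holds because the sum of $\|f\phi\|^2$ over an orthonormal basis of $\fh$ does not depend on the basis.
\end{proof}

For the square and diamond lattices, of dimension $D=2$ and $D=3$, the lowest band of the Laplacian vanishes quadratically at zero momentum. Thus $\lambda_j\leq C(j/N)^{2/D}$, and the energy per hole at hole density $\delta$ is $-4t+O(t\delta^{2/D})$, uniformly in the volume.

\subsection{Separation of spin and charge}\label{sec:separation}

We write $\langle\,\cdot\,\rangle$ for the expectation in the normalized state $\Omega/\|\Omega\|$, and $\mathbf S_x$ for the spin at $x$. Correlations in this state can be estimated by the method of stable polynomials \cite{BBL}.

A polynomial $g$ is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane. Factorizing $g$ in the variable $z_i$ shows that
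\begin{equation}\label{eq:herglotz}
\operatorname{Im}(\partial_ig/g)\leq0
\end{equation}
on that domain. Suppose that $g$ also has real coefficients, and that $\zeta$ is a real point with $g(\zeta)>0$. By continuity, \eqref{eq:herglotz} holds when $\mathrm i\varepsilon$ is added to the $j$-th coordinate of $\zeta$, for small $\varepsilon>0$. To first order in $\varepsilon$ this gives
\begin{equation}\label{eq:rayleigh}
\partial_i\partial_j\log g(\zeta)\leq0 .
\end{equation}

We attach a variable $z_i$ to each $i=(x,\sigma)$. Let $\Pi$ be the orthogonal projection onto $W$. Let $\gamma_S$ be the amplitude of a configuration $S\subset\Lambda\times\{\up,\dn\}$ in the normalized Slater determinant of $W$, before double occupancies are removed. By the Cauchy--Binet formula,
\begin{equation*}
\Gamma(z)=\sum_S|\gamma_S|^2\prod_{i\in S}z_i=\det\nolimits_W\Big(\sum_iz_i\,\Pi|e_i\rangle\langle e_i|\Pi\Big).
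\end{equation*}
This polynomial is stable, since the matrix has positive definite imaginary part on $W$ when all $\operatorname{Im}z_i>0$. With one more variable $\eta_x$ for each site, we define
\begin{equation}\label{eq:Q}
Q(\eta,z)=\prod_{x\in\Lambda}\big(-\eta_x+\partial_{x\up}+\partial_{x\dn}\big)\,\Gamma(z).
\end{equation}
This is a variant of the mixed characteristic polynomial of \cite{MSS}. Each factor preserves stability in $(\eta,z)$: it multiplies a stable $g$ by $-\eta_x+(\partial_{x\up}g+\partial_{x\dn}g)/g$, which has negative imaginary part by \eqref{eq:herglotz}.

\begin{thm}\label{thm:separation}
For distinct sites $x,y$,
\begin{equation}\label{eq:negative}
\langle h_xh_y\rangle\leq\langle h_x\rangle\langle h_y\rangle .
\end{equation}
Assume further that $\Delta=4$ and that $G$ is edge-transitive. Then the one-hole ground space is spanned by the unit vectors $\Phi_{x\sigma}=\sqrt{N/2}\;a^*_{x\sigma}\Omega/\|\Omega\|$. In $\Phi_{x\sigma}$ the site $x$ carries the spin $\sigma$, while for all $y\neq x$,
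\begin{equation*}
\langle\Phi_{x\sigma},\mathbf S_y\Phi_{x\sigma}\rangle=0,\qquad
\langle\Phi_{x\sigma},h_y\Phi_{x\sigma}\rangle=\frac{\langle h_xh_y\rangle}{\langle h_x\rangle}\leq\frac2N .
\end{equation*}
\end{thm}

\begin{proof}
Expanding \eqref{eq:Q} at $z=0$ gives
\begin{equation*}
Q(\eta,0)=\sum_{S}|\gamma_S|^2\prod_{x\text{ empty in }S}(-\eta_x),
\end{equation*}
where $S$ runs over the configurations without double occupancy. On these, $\gamma_S$ is proportional to the amplitude of $\Omega$. At $\eta=(-1,\dots,-1)$ we therefore have $Q>0$ and
\begin{equation*}
\partial_{\eta_x}\partial_{\eta_y}\log Q=\langle h_xh_y\rangle-\langle h_x\rangle\langle h_y\rangle .
\end{equation*}
Thus \eqref{eq:negative} follows from \eqref{eq:rayleigh}.

The automorphisms of $G$ preserve $W$, and hence the line $\C\Omega$. Under the additional assumptions this gives $\|a^*_{x\sigma}\Omega\|^2/\|\Omega\|^2=\langle h_x\rangle=2/N$. The $\Phi_{x\sigma}$ are therefore unit vectors, and they span the ground space by Theorem~\ref{thm:main}. If $O$ is $h_y$ or a component of $\mathbf S_y$, then $O$ commutes with $a^*_{x\sigma}$, so that
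\begin{equation*}
\langle\Phi_{x\sigma},O\Phi_{x\sigma}\rangle=\langle h_xO\rangle/\langle h_x\rangle .
\end{equation*}
For the spin this vanishes because $h_x\Omega$ is a singlet. For $O=h_y$ we use \eqref{eq:negative}.
\end{proof}

The probability of finding the hole within a fixed distance of the unpaired spin, or of the other hole, is thus $O(1/N)$.

\subsection{Larger cells}\label{sec:higher}

For $\Delta>4$ the state $\Omega$ has a positive density of holes, and the same polynomial excludes magnetic long-range order. An example is the line graph of the cubic lattice with even periods, for which $\Delta=6$.

\begin{thm}
Let $\Delta>4$. With $2|V|-2$ electrons, the singlet $\Omega$ is the unique ground state of $H$. If $G$ is edge-transitive, then for all $\xi\in\mathbb R^\Lambda$,
\begin{equation*}
\Big\langle\Big(\sum_x\xi_xS^3_x\Big)^2\Big\rangle\leq\frac{\Delta}{8(\Delta-4)}\sum_x\xi_x^2 .
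\end{equation*}
\end{thm}

\begin{proof}
Uniqueness follows from Propositions~\ref{prop:squares} and \ref{prop:surplus} and Theorem~\ref{thm:complete}(iii). By edge-transitivity, every site is empty with probability $p=1-m/N>1-4/\Delta$.

Let $P(z)$ be the value of $Q$ at $\eta=(-1,\dots,-1)$. It has non-negative coefficients, $P(0)>0$, and it is stable by Hurwitz's theorem. Such a polynomial is log-concave on the positive orthant. Indeed, its homogenization is stable \cite[Theorem~4.5]{BBL}, and a hyperbolic polynomial is log-concave on its hyperbolicity cone \cite{Garding}. By continuity, the Hessian of $\log P$ at $0$ is negative semidefinite.

Let $D_x=\partial_{x\up}-\partial_{x\dn}$. The symmetry between the two spin values gives $D_xP(0)=0$, and so
\begin{equation}\label{eq:hessian}
\sum_{x,y}\xi_x\xi_y\,D_xD_yP(0)\leq0 .
\end{equation}
On polynomials of degree at most one in each variable, $D_x(1+\partial_{x\up}+\partial_{x\dn})=D_x$. Hence
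\begin{equation*}
D_xD_yP(0)=4P(0)\langle S^3_xS^3_y\rangle\qquad(x\neq y).
\end{equation*}

For the diagonal terms, omit the factor $x$ in \eqref{eq:Q}. The result is still stable. With all $\eta_y=-1$, and with the $z$ variables at the other sites set to zero, it takes the form
\begin{equation*}
\alpha+\beta(z_{x\up}+z_{x\dn})+\kappa z_{x\up}z_{x\dn},\qquad\alpha=pP(0),\quad2\beta=(1-p)P(0).
\end{equation*}
By \eqref{eq:rayleigh}, $\alpha\kappa\leq\beta^2$. Therefore $-D_x^2P(0)=2\kappa\leq P(0)(1-p)^2/(2p)$. Since $4\langle(S^3_x)^2\rangle=1-p$, inequality \eqref{eq:hessian} yields
\begin{equation*}
4\Big\langle\Big(\sum_x\xi_xS^3_x\Big)^2\Big\rangle\leq\Big(1-p+\frac{(1-p)^2}{2p}\Big)\sum_x\xi_x^2\leq\frac1{2p}\sum_x\xi_x^2 .\qedhere
\end{equation*}
\end{proof}

For $\Delta=4$ we have $p=2/N$, and the last estimate is too weak to exclude magnetic order. The decay of spin correlations in the ground states of Theorem~\ref{thm:main}, which is expected in \cite{Glittum}, remains open.

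\end{document}
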